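\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\title{Sumsets of semiconvex sets by one injection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ and $B$ be finite sets of reals, and suppose that the gaps between neighbouring elements of $A$ have different lengths. A theorem of Ruzsa, Shakan, Solymosi and Szemer\'edi states that $|A+B|\geq c|A||B|^{1/2}$. We prove it, with $c=1/\sqrt2$, by one explicit injection and the Cauchy--Schwarz inequality. The injection shows that the additive energy of $A$ and $B$ is at most $2|B||A+B|$. This also sharpens the structural estimates that Ruzsa and Solymosi obtained from crossing numbers. Finally, we shorten their construction of such sets with small $A+A$, and lower its exponent to $9/5$.
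\end{abstract}

\section{Introduction}

Throughout, $A$ and $B$ are finite nonempty sets of real numbers, and
\[
A+B=\{a+b: a\in A,\ b\in B\}
\]
is their {\em sumset}. Write $A=\{a_1<a_2<\dots<a_k\}$. We say that $A$ has {\em distinct consecutive differences} if no two of the numbers $a_{i+1}-a_i$ are equal. The basic examples are the {\em convex} sets, for which these numbers strictly increase.

Hegyv\'ari \cite{HE} gave the first superlinear bound for sumsets of convex sets, and Elekes, Nathanson and Ruzsa \cite{ENR} reached the exponent $3/2$. For that exponent it is enough that the differences be distinct. This result appeared in Solymosi's preprint \cite{So} and was published by Ruzsa, Shakan, Solymosi and Szemer\'edi \cite{RSSS}. It is Theorem 1 of Ruzsa and Solymosi \cite{RS}. We state it with the constant that our proof gives.

\begin{theorem}\label{main}
Suppose that $|A|=k$, $|B|=\ell$, and $A$ has distinct consecutive differences. Then
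\[
|A+B|\geq \frac{k\sqrt{\ell}}{\sqrt2}.
\]
For $k=\ell$ this reads $|A+B|\geq k^{3/2}/\sqrt2$.
\end{theorem}

The order of magnitude is best possible \cite{RSSS}. We know of three earlier proofs. Each arranges $A+B$ in increasing order and studies how the pairs $\{a_i+b,a_{i+1}+b\}$ sit in it.

\begin{enumerate}
\item Solymosi \cite{So} cuts $A+B$ into nearly equal blocks, estimates the number of pairs within blocks from above and below, and then chooses the number of blocks. The optimized count of Balog, Granville and Solymosi \cite[Section 3]{BGS} already gives essentially the constant $1/\sqrt2$.
\item The proof in \cite{RSSS}, the shortest of the three, calls a pair good if it spans at most $100|A+B|/k$ elements of the sumset. It shows by averaging that most pairs are good, checks that the pairs are distinct, and compares their number with the number of short intervals in $A+B$.
\item Ruzsa and Solymosi \cite{RS} draw the pairs as arcs and apply the crossing number inequality. Further crossing inequalities then show that a small sumset must be evenly covered.
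\end{enumerate}

The proof below does not order or partition the sumset, discards no pairs, and has no parameter to choose. It observes that a nontrivial solution of $a+b=a'+b'$ can be recovered from one element of $B$ and one element of $A+B$. The information about even covering then comes with no further counting.

The closest earlier idea is the ``squeezing'' argument of \cite{RSSS}, developed further in \cite{HRR,RW}. There, small consecutive differences are placed inside larger gaps to show that $|A+A-A|\geq c|A|^2$ for convex $A$. The authors of \cite{RSSS} remark that this extends to distinct consecutive differences and hints at Theorem \ref{main}, which they prove separately. What we add is that squeezing, applied to solutions of $a+b=a'+b'$, proves the theorem itself.

Section 2 contains the proof and its consequences. Section 3, which is independent of it, treats the construction of \cite{RS} with $|A+A|$ of subquadratic size.

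\section{Lower bounds using an injection}

Let $r(x)$ be the number of representations $x=a+b$ with $a\in A$ and $b\in B$.

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
For $a\in A$ let $d(a)$ be the distance from $a$ to the next element of $A$, with $d(\max A)=\infty$. By hypothesis $d$ is one-to-one. So any two different representations of the same number can be labelled, in exactly one way, as
\begin{equation}\label{sol}
a+b=a'+b',\qquad d(a)<d(a').
\end{equation}
Send this solution to the pair $(b',s)$, where $s=(a+d(a))+b\in A+B$. The number
\[
s-b'=a'+d(a)
\]
lies strictly inside the gap $(a',a'+d(a'))$ of $A$. Hence $(b',s)$ determines $a'$, as the largest element of $A$ below $s-b'$. It then determines $d(a)$, so $a$, and so $b$. Since $s\notin A+b'$, it follows that (\ref{sol}) has at most $\ell(|A+B|-k)$ solutions. By Cauchy--Schwarz,
\begin{equation}\label{chain}
\frac{(k\ell)^2}{|A+B|}\leq\sum_x r(x)^2\leq k\ell+2\ell(|A+B|-k)\leq 2\ell|A+B|,
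\end{equation}
and so $|A+B|^2\geq k^2\ell/2$.
\end{proof}

\subsection{The distribution of the sums}

Put $E_\alpha(A,B)=\sum_x r(x)^\alpha$, so that $E(A,B)=E_2(A,B)$ is the additive energy. Line (\ref{chain}) contains the following statement, which we have not seen elsewhere.

\begin{theorem}\label{energy}
If $A$ has distinct consecutive differences, then for every $B$
\[
E(A,B)\leq 2|B||A+B|.
\]
\end{theorem}

Passing from energy to sumsets by Cauchy--Schwarz is standard. For convex sets one can use the bound $E(A,A)=O(k^{5/2})$ of Konyagin and Garaev (see \cite{BHR}). That bound fails under our hypothesis, as an example from \cite{RSSS} shows. The numbers $jq$ and $j(q+1)$, $1\leq j<q/2$, form a set whose consecutive differences $j$ and $q-j$ are all distinct. Half of this set is an arithmetic progression, so its energy has order $k^3$. This is why the upper bound in Theorem \ref{energy} involves the sumset itself.

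If $k=\ell$ and $|A+B|=O(k^{3/2})$, then Theorem \ref{energy} gives $E(A,B)=O(k^{5/2})$, the least order that Cauchy--Schwarz allows. It also gives sharper forms of Theorem 3, Theorem 4 and Corollary 6 of \cite{RS} (we use the numbering of the arXiv version).

\begin{corollary}\label{cor}
Let $A$ have distinct consecutive differences.
\begin{enumerate}
\item[(i)] If $|A|=|B|$, then $E_{1.5}(A,B)\leq 2|A+B|^{3/2}$.
\item[(ii)] If $S\subset A+B$ and $\sum_{x\in S}r(x)\geq |A||B|/\Delta$, where $\Delta\geq1$, then
\[
|A+B|\geq\frac{|A|^2|B|}{2\Delta^2|S|}.
\]
\item[(iii)] For $t>0$, the set $S_t=\{x:r(x)\geq t\}$ satisfies
\[
|S_t|\leq\min\left\{\frac{2|B||A+B|}{t^2},\frac{|A||B|}{t}\right\}
\leq\frac{\sqrt2\,|A+B|^{1/2}|A|^{1/2}|B|}{t^{3/2}}.
\]
\end{enumerate}
\end{corollary}

Part (i) removes a logarithmic factor from the bound in \cite{RS}, and part (ii) has $2\Delta^2$ in place of $(2\Delta)^3$.

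\begin{proof}
Write $n=|A+B|$ and $E=E(A,B)$, so that $E\leq 2\ell n$ and $\sum_x r(x)=k\ell$. In (i), Cauchy--Schwarz gives $E_{1.5}(A,B)^2\leq k^2E\leq 2k^3n$, and $k^3\leq2n^2$ by Theorem \ref{main}. In (ii), it gives $(k\ell/\Delta)^2\leq|S|E\leq2|S|\ell n$. In (iii) we have $t^2|S_t|\leq E$ and $t|S_t|\leq k\ell$, and the smaller of the two bounds is at most their geometric mean.
\end{proof}

The same map handles repeated differences, for which \cite[Claim 7]{RS} uses the crossing inequality for multigraphs.

\begin{claim}
If no consecutive difference of $A$ occurs more than $m\geq 1$ times, then
\[
E(A,B)\leq2m|B||A+B|\qquad\text{and}\qquad |A+B|\geq\frac{|A||B|^{1/2}}{\sqrt{2m}}.
\]
\end{claim}

\begin{proof}
Label each pair of different representations $a+b=a'+b'$ so that $d(a)\leq d(a')$, breaking ties arbitrarily. As $a\neq a'$, the value $d(a)$ is finite, and we define $(b',s)$ as before. Again $a'$ is the largest element of $A$ strictly below $s-b'$, so $(b',s)$ determines $a'$ and $d(a)$. This leaves at most $m$ choices for $a$, each of which determines $b$. If $s\in A+b'$, then $d(a)=d(a')$, and at most $m-1$ choices remain. Thus
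\[
E(A,B)\leq k\ell+2\ell(m|A+B|-k)\leq2m\ell|A+B|,
\]
and we finish as in (\ref{chain}).
\end{proof}

\section{Constructions}

Ruzsa and Solymosi \cite[Theorem 11]{RS} found sets with distinct consecutive differences and $|A+A|=O(|A|^{2-c})$, where $c\approx0.114$. They start from a set with more differences than sums and lift an Euler tour to its Cartesian powers by a recursion. The use of an Euler tour is due to Ruzsa (see \cite{So,RSSS}). We keep both ideas, and note that the recursion can be dropped, because a suitable tour exists in every set.

\begin{lemma}\label{tour}
For every finite $T\subset\mathbb R$ with $|T|\geq2$ there is a set $A$ with distinct consecutive differences such that
\[
|A|=|T-T|\qquad\text{and}\qquad|A+A|\leq2|A||T+T|.
\]
\end{lemma}

\begin{proof}
Translate and scale so that $0\in T\subset[0,1)$, and put $k=|T-T|$. For each positive $\delta\in T-T$ choose one pair of elements of $T$ at distance $\delta$, taking the pair $\{0,\delta\}$ whenever $\delta\in T$. Join each chosen pair by two opposite arcs. The resulting digraph on $T$ has $k-1$ arcs, one for each nonzero difference. Every nonzero vertex is joined to $0$, and each in-degree equals the corresponding out-degree. So there is an Euler tour $t_1,t_2,\dots,t_k=t_1$, and its steps $t_{i+1}-t_i$ are distinct. The numbers $a_i=i+t_i$, $1\leq i\leq k$, therefore increase and have distinct consecutive differences. They form a set $A$ with $A+A\subset\{2,\dots,2k\}+(T+T)$.
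\end{proof}

We apply the lemma to the lattice points of a simplex. This is the example of a set with many differences and few sums studied by Hennecart, Robert and Yudin \cite{HRY}.

\begin{theorem}
There are arbitrarily large sets $A$ with distinct consecutive differences and $|A+A|\leq|A|^{9/5}$.
\end{theorem}

\begin{proof}
Let $T$ consist of the vectors in $\mathbb Z^{3q}$ with nonnegative coordinates of sum at most $2q$. We regard $T$ as a set of reals by means of an injective homomorphism $\mathbb Z^{3q}\to\mathbb R$. The vectors of $T+T$ have nonnegative coordinates of sum at most $4q$, so
\[
|T+T|\leq\binom{7q}{3q}\leq128^q.
\]
The set $T-T$ contains every integer vector with $q$ positive, $q$ negative and $q$ zero coordinates whose positive part and negative part each have sum at most $2q$ in absolute value. There are $\binom{2q}{q}$ sequences of $q$ positive integers with sum at most $2q$. Hence, by Stirling's formula,
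\[
|T-T|\geq\frac{(3q)!}{(q!)^3}\binom{2q}{q}^2=432^{\,q-o(q)}.
\]
Since $128^5=2^{35}<2^{16}3^{12}=432^4$, we have $2|T+T|\leq|T-T|^{4/5}$ for all large $q$. Now apply Lemma \ref{tour}.
\end{proof}

This does not settle the question, raised in \cite{RSSS,RS}, of how small $|A+A|$ can be. The results above place the exponent between $3/2$ and $9/5$.

\begin{thebibliography}{99}

\bibitem{BGS}
A.~Balog, A.~Granville and J.~Solymosi, Gaps between fractional parts, and additive combinatorics, arXiv:1410.8404.

\bibitem{BHR}
P.~J.~Bradshaw, B.~Hanson and M.~Rudnev, Higher convexity and iterated second moment estimates, {\em Electron. J. Combin.} 29(3) (2022), P3.6.

\bibitem{ENR}
G.~Elekes, M.~B.~Nathanson and I.~Z.~Ruzsa, Convexity and sumsets, {\em J. Number Theory} 83 (2000), 194--201.

\bibitem{HRR}
B.~Hanson, O.~Roche-Newton and M.~Rudnev, Higher convexity and iterated sum sets, {\em Combinatorica} 42 (2022), 71--85.

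\bibitem{HE}
N.~Hegyv\'ari, On consecutive sums in sequences, {\em Acta Math. Hungar.} 48 (1986), 193--200.

\bibitem{HRY}
F.~Hennecart, G.~Robert and A.~Yudin, On the number of sums and differences, {\em Ast\'erisque} 258 (1999), 173--178.

\bibitem{RW}
O.~Roche-Newton and E.~Wong, Convexity, squeezing, and the Elekes--Szab\'o theorem, arXiv:2205.14059.

\bibitem{RSSS}
I.~Z.~Ruzsa, G.~Shakan, J.~Solymosi and E.~Szemer\'edi, On distinct consecutive differences, in {\em Combinatorial and Additive Number Theory IV}, Springer Proc. Math. Stat. 347, 2021; arXiv:1910.02159.

\bibitem{RS}
I.~Z.~Ruzsa and J.~Solymosi, Sumsets of semiconvex sets, {\em Canad. Math. Bull.} 65 (2022), 84--94; arXiv:2008.08021.

\bibitem{So}
J.~Solymosi, On distinct consecutive differences, arXiv:math/0503069.

\end{thebibliography}

\end{document}
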